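# A Proof of Exponentially Fast Threshold Saturation for Coupled Recursions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spatial coupling raises the iterative-decoding threshold of a system to the potential threshold of its uncoupled component. The known proofs need a coupling width $w$ that grows like a power of $1/\Delta$, where $\Delta$ is the energy gap. Numerical evidence has long suggested that $w=O(\log(1/\Delta))$ is enough.

In this paper, we prove this for every analytic system. For maps with $k$ continuous derivatives, $w=O(\Delta^{-1/k})$ is enough. We also show that both rates are optimal for their classes. The theorem covers scalar, vector, and density-valued recursions. For low-density parity-check (LDPC) ensembles with edge-degree polynomials of degree at most $d$, on any ordered family of binary memoryless symmetric (BMS) channels, the coupled threshold falls below the potential threshold by at most $3d^2\,2^{-w/(80d)}$.

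## I. Introduction

Spatially-coupled (SC) LDPC codes go back to [1]. Kudekar, Richardson, and Urbanke proved that their belief-propagation threshold saturates as $w\to\infty$, first on the binary erasure channel (BEC) [2] and then on BMS channels [3]. Yedla, Jian, Nguyen, and Pfister [4] gave a short proof for scalar recursions. Their theorem says that decoding succeeds when $w>K_{f,g}/\Delta E$, where $\Delta E$ is an energy gap and $K_{f,g}$ depends on the update maps.

The same dependence on the gap appears in the extensions to vector recursions [5], Maxwell saturation [6], and BMS channels [7]. The traveling-wave analysis of [8] also gives bounds that are polynomial in $1/w$. To our knowledge, the best of these has order $w^{-2}$, for twice differentiable maps. Recent work treats new ensembles and geometries [9]–[11] but does not, as far as we know, improve the rate.

A much faster rate has been expected. The discussion of [3, Thm. 41] reports empirical evidence that convergence in $w$ is exponential. Hassani, Macris, and Urbanke [12] obtain exponentially small corrections for a Curie–Weiss chain by a partly heuristic analysis. Citing that work, the authors of [6] suggest that $w=O(\ln(1/\Delta))$ may suffice for analytic maps.

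In this paper, we prove that it does, with explicit constants. We also construct analytic systems whose threshold gap is at least $ce^{-Cw}$ for every $w$, so the logarithm cannot be improved. For $C^k$ maps, we show that the exact exponent is $k$. We claim no novelty for the upper bounds with $k\le2$.

Our approach uses the potential function of [4] and the idea, common to [4] and [8], of testing a fixed point against its own translation. In the continuum, this gives an exact identity [8], [9]. On the lattice, the one-step shift of [4] leaves an error of order $1/w$. We replace the shift by a finite-difference derivative of order $k$, and we replace the termination by a long ramp, which makes the fixed point smooth. We then take $k$ proportional to $w$. Optimizing the order of an expansion in this way is a classical source of exponentially small bounds in averaging theory [13].

## II. A Proof of Exponential Threshold Saturation

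In this section, we prove the upper bounds. The setting is slightly abstract so that one proof covers all the applications. Nothing is lost by thinking of Example 1 throughout.

### A. Single-System Potential

**Definition 1.** Let $\mathcal B$ be a real Banach space with a bounded symmetric bilinear form $\langle\cdot,\cdot\rangle$. Let $\mathcal X,\mathcal Y$ be convex subsets of its unit ball that contain $0$. Maps $g:\mathcal X\to\mathcal Y$ and $f:\mathcal Y\to\mathcal X$ form an *admissible system* if the following hold.

- **(A1)** Each of $\mathcal X,\mathcal Y$ has a partial order $\preceq$ that is preserved by convex combinations, with least element $0$ and a greatest element. The maps $f,g$ are non-decreasing and $f(0)=g(0)=0$.
- **(A2)** There are non-negative functions $F$ on $\mathcal Y$ and $G$ on $\mathcal X$, vanishing at $0$, whose derivatives along segments are $dF(y)[\beta]=\langle\beta,f(y)\rangle$ and $dG(x)[\beta]=\langle\beta,g(x)\rangle$.
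- **(A3)** For every monotone sequence $(z_i)_{i\in\mathbb Z}$ in $\mathcal X$ or $\mathcal Y$, and every bounded sequence $(\beta_i)$ in $\mathcal B$,
$$\sum_i|\langle z_{i+1}-z_i,\beta_i\rangle|\le\sup_i\|\beta_i\|.$$
- **(A4)** The sets $\mathcal X,\mathcal Y$ carry compact metrizable topologies in which the order is closed and in which convex combinations, $f,g,F,G$, and the form are continuous.

The system has *regularity* $(k,R)$, where $1\le k\le\infty$, if $f,g$ are $C^k$ with respect to the norm and their $j$-th derivatives have norm at most $j!\,R^j$ for $1\le j\le k$.

**Example 1.** Let $\mathcal X,\mathcal Y$ be closed subintervals of $[0,1]$ that contain $0$, and let $\langle x,y\rangle=xy$. Any non-decreasing $C^k$ maps that vanish at $0$ are admissible, with $F=\int_0 f$ and $G=\int_0 g$. They have regularity $(k,R)$ for some $R$. Real-analytic maps have regularity $(\infty,R)$ for some $R$. Vector recursions on $[0,1]^n$ as in [5] are covered by the maximum norm and the form $\sum_l b_lx_ly_l$, with positive weights that sum to $1$.

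**Definition 2.** A point $a\in\mathcal X$ is a *single-system fixed point* if $a=f(g(a))$. The *potential* and the *energy gap* are
$$U(x)=\langle x,g(x)\rangle-G(x)-F(g(x)),\qquad \Delta=\inf\{U(a): a=f(g(a)),\ a\ne0\},$$
with $\inf\emptyset=+\infty$.

**Remark 1.** The gap $\Delta E$ of [4] minimizes $U$ over an interval that contains all non-zero fixed points. Hence $\Delta\ge\Delta E$, and our results remain true with $\Delta E$ in place of $\Delta$.

### B. Coupled System

Sequences are indexed by $\mathbb Z$, and maps act on them entrywise. We write $[Sz]_i=z_{i+1}$, $\nabla=S-1$, and $\|z\|_\infty=\sup_i\|z_i\|$. The averaging operators are
$$A=\frac1w\sum_{j=0}^{w-1}S^j,\qquad A^\top=\frac1w\sum_{j=0}^{w-1}S^{-j}.$$

**Definition 3.** For $\theta:\mathbb Z\to[0,1]$, let
$$T_\theta x=A^\top\big(\theta\, f(Ag(x))\big).$$
The *SC system* of [4] is the recursion $x\mapsto T_\theta x$ with $\theta$ the indicator of $\{-L,\dots,L\}$. The *ramp system* of length $N$ instead uses
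$$\theta_i=\min\{1,\max\{0,(i+L+N)/N\}\}.$$

In the rest of this subsection, $\theta$ is the ramp and the system has regularity $(k,R)$ with $k<\infty$. The symbol $o(1)$ refers to $N\to\infty$ with the system, $k$, and $w$ fixed.

**Lemma 1.** The ramp system has a fixed point $x$ that dominates every fixed point of the SC system. The sequences
$$x,\qquad u=g(x),\qquad y=Au,\qquad v=\theta f(y)$$
are non-decreasing and vanish far to the left. As $i\to+\infty$, they tend to $a$, $g(a)$, $g(a)$, and $a$, respectively, where $a$ is a single-system fixed point.

*Proof.* By (A4), monotone sequences converge. Iterate $T_\theta$ from the constant sequence equal to the greatest element. By (A1), the iterates decrease and each is non-decreasing in $i$. Each also dominates every SC fixed point, because the ramp dominates the indicator. Their limit is the required $x$.

The four sequences vanish far to the left because $\theta$ does. Letting $i\to+\infty$ in $x=A^\top v$ gives $a=f(g(a))$. ∎

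The next lemma is a Faà di Bruno inequality for differences. For $m\geq1$, define
$$B_m(\alpha_1,\dots,\alpha_m)=\sum_\pi|\pi|!\,R^{|\pi|}\prod_{I\in\pi}\alpha_{|I|},$$
where $\pi$ runs over the partitions of $\{1,\dots,m\}$.

**Lemma 2.** Let $\varphi$ be $f$ or $g$, and let $Z$ map $\mathbb Z^n$ into the domain of $\varphi$. Fix steps $e_1,\dots,e_m\in\mathbb Z^n$ with $m\le k$. For $I\subseteq\{1,\dots,m\}$, let $\nabla_I$ be the product of the forward differences with steps $e_l$, $l\in I$. If $\|\nabla_IZ\|_\infty\le\alpha_{|I|}$ for every non-empty $I$, then
$$\|\nabla_{\{1,\dots,m\}}\varphi(Z)\|_\infty\le B_m(\alpha_1,\dots,\alpha_m).$$

*Proof.* Fix $p\in\mathbb Z^n$. Let $\hat Z$ be the multi-affine function on $[0,1]^m$ that equals $Z(p+\sum_ls_le_l)$ at each vertex $s$. Its values lie in the domain of $\varphi$, by convexity. Each mixed partial derivative $\partial_I\hat Z(s)$ is a convex combination of values of $\nabla_IZ$. The difference to be bounded equals
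$$\int_{[0,1]^m}\partial_1\cdots\partial_m\varphi(\hat Z)\,ds=\int_{[0,1]^m}\sum_\pi d^{|\pi|}\varphi(\hat Z)\big[\partial_I\hat Z:I\in\pi\big]\,ds.$$
Taking norms gives the claim. ∎

From now on, let $\alpha_1=2/w$ and $\alpha_{m+1}=(2/w)B_m$, where $B_m=B_m(\alpha_1,\dots,\alpha_m)$.

**Lemma 3.** We have $B_m\le m!\,(4R/w)^m$. For $1\le m\le k$, the sequences of Lemma 1 satisfy
$$\|\nabla^mx\|_\infty,\ \|\nabla^my\|_\infty\le\alpha_m+o(1).$$

*Proof.* Consider the formal series $\alpha(t)=\sum_{m\ge1}\alpha_mt^m/m!$. The composition formula gives
$$1+\sum_{m\ge1}B_m\frac{t^m}{m!}=\frac1{1-R\alpha(t)}.$$
The recursion for $\alpha_m$ therefore reads $(1-R\alpha)\alpha'=2/w$. Hence $(1-R\alpha)^2=1-4Rt/w$, and
$$B_m=m!\binom{2m}{m}(R/w)^m\le m!\,(4R/w)^m.$$

Since $\nabla A=(S^w-1)/w$, and similarly for $A^\top$, we have for $m\ge0$
$$\|\nabla^{m+1}y\|_\infty\le\tfrac2w\|\nabla^mu\|_\infty,\qquad\|\nabla^{m+1}x\|_\infty\le\tfrac2w\|\nabla^mv\|_\infty.$$
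The case $m=0$ starts an induction.

For any $\vartheta:\mathbb Z\to[0,1]$ with $\|\nabla\vartheta\|_\infty\le1/N$ and any bounded sequence $z$, expanding $\nabla^m$ gives
$$\|\nabla^m(\vartheta z)\|_\infty\le\|\nabla^mz\|_\infty+\frac{m2^m}{N}\|z\|_\infty.\tag{1}$$
Suppose the claimed bounds hold up to order $m<k$. Then Lemma 2 and (1) bound $\|\nabla^mu\|_\infty$ and $\|\nabla^mv\|_\infty$ by $B_m+o(1)$. This gives the bounds of order $m+1$. ∎

**Definition 4.** Let $P(t)=\sum_{j=1}^k(-1)^{j-1}t^j/j$ be the truncated series of $\ln(1+t)$. Define numbers $\nu_j$ and the forward and backward *derivatives of order $k$* by
$$D=P(\nabla)=\sum_{j=1}^k\nu_j(S^j-1),\qquad\tilde D=\sum_{j=1}^k\nu_j(1-S^{-j}).$$
Note that $\sum_jj\nu_j=P'(0)=1$.

These operators satisfy the chain rule up to a very small total error. Put
$$\Gamma=k!\,(16R/w)^k.$$

**Lemma 4.** Let $(\Phi,\varphi,z)$ be $(G,g,x)$ or $(F,f,y)$. Let $\vartheta:\mathbb Z\to[0,1]$ satisfy $\|\nabla\vartheta\|_\infty\le1/N$. Then
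$$\Big|\sum_i\vartheta_i\Big([D\Phi(z)]_i-\big\langle[Dz]_i,\varphi(z_i)\big\rangle\Big)\Big|\le\frac\Gamma2+o(1).\tag{2}$$
The same bound holds with $\tilde D$ in place of $D$.

*Proof.* Define the array
$$K(i,j)=\int_0^1\varphi\big((1-s)z_i+sz_j\big)\,ds.$$
Then $K(i,i)=\varphi(z_i)$, and (A2) gives $\Phi(z_j)-\Phi(z_i)=\langle z_j-z_i,K(i,j)\rangle$.

Fix $i$, and put $p_j=z_{i+j}-z_i$ and $q_j=K(i,i+j)-K(i,i)$. The bracket in (2) equals
$$e_i=\sum_j\nu_j\langle p_j,q_j\rangle=\big[P(\nabla)\langle p,q\rangle\big]_0.$$
The discrete product rule is $\nabla\langle p,q\rangle=\langle\nabla p,q\rangle+\langle p,\nabla q\rangle+\langle\nabla p,\nabla q\rangle$. It follows that
$$e_i=\sum_{m,n}c_{mn}\big\langle[\nabla^mp]_0,[\nabla^nq]_0\big\rangle,\qquad\text{where}\quad P(X+Y+XY)=\sum_{m,n}c_{mn}X^mY^n.$$

The terms with $m=0$ or $n=0$ vanish, because $p_0=q_0=0$. Also, $P(X+Y+XY)$ agrees with $\ln(1+X)+\ln(1+Y)$ through total degree $k$. Thus only terms with $m,n\ge1$ and $m+n\ge k+1$ remain. The coefficients satisfy
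$$\sum_{m,n}|c_{mn}|\,2^{m+n}\le\sum_{j=1}^k\frac{8^j}{j}\le8^k.\tag{3}$$

For such $m,n$, we have $[\nabla^mp]_0=[\nabla^mz]_i$. Moreover, $Q_i:=[\nabla^nq]_0$ is the $n$-th difference of $K$ in its second argument, evaluated at $(i,i)$. Sum by parts $m-1$ times, and then use (A3) and (1):
$$\Big|\sum_i\big\langle[\nabla^mz]_i,\vartheta_iQ_i\big\rangle\Big|=\Big|\sum_i\big\langle[\nabla z]_i,[(S^{-1}-1)^{m-1}(\vartheta Q)]_i\big\rangle\Big|\le\|\nabla^{m-1}Q\|_\infty+o(1).$$
All these sums converge absolutely by (A3).

Each entry of $\nabla^{m-1}Q$ is a mixed difference of $K$ with $m-1$ steps $(1,1)$ and $n$ steps $(0,1)$. Its order is $m+n-1\ge k$.

For fixed $s$, consider a mixed difference of order $l\le k$, with these steps, of the array $(1-s)z_i+sz_j$. It equals $(1-s)[\nabla^lz]_i+s[\nabla^lz]_j$ if all the steps are $(1,1)$, and $s[\nabla^lz]_j$ otherwise. By Lemma 3, its norm is at most $\alpha_l+o(1)$.

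Lemma 2 now bounds every order-$k$ mixed difference of $K$ with these steps by $B_k+o(1)$. Each further difference costs at most a factor $2$, so
$$\|\nabla^{m-1}Q\|_\infty\le2^{m+n-1-k}B_k+o(1).$$
With (3), the left side of (2) is at most
$$2^{-k-1}8^kB_k+o(1)\le\Gamma/2+o(1).$$

The argument uses only the monotonicity of $z$ and the bounds of Lemma 3. Both are preserved by the reflection $i\mapsto-i$, which exchanges $D$ and $-\tilde D$. This proves the last claim. ∎

Integration by parts, on the other hand, is exact.

**Lemma 5.** The sequences of Lemma 1 satisfy
$$\sum_i\big\langle[Dx]_i,u_i\big\rangle+\sum_i\big\langle v_i,[\tilde Dy]_i\big\rangle=\langle a,g(a)\rangle.$$

*Proof.* All sums converge absolutely by (A3). Since $Dx=A^\top Dv$ and $y=Au$, the first sum equals $\sum_i\langle[Dv]_i,y_i\rangle$. For each $j\geq 1$, reindexing and telescoping give
$$\sum_i\langle v_{i+j}-v_i,y_i\rangle+\sum_i\langle v_i,y_i-y_{i-j}\rangle=\sum_i\big(\langle v_{i+j},y_{i+j}\rangle-\langle v_i,y_i\rangle\big)=j\langle a,g(a)\rangle.$$
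Multiply by $\nu_j$ and sum over $j$. ∎

We can now prove the main result. Informally, it says that the coupled recursion can stall only under a single-system fixed point whose potential is tiny or negative.

**Theorem 1.** Consider an admissible system with regularity $(k,R)$, and let $L\geq0$ and $w\ge1$ be arbitrary. There is a single-system fixed point $a$ that dominates every entry of every fixed point of the SC system and satisfies
$$U(a)\le\begin{cases}k!\,(16R/w)^k&\text{if }k<\infty,\\[2pt]4\cdot2^{-w/(16R)}&\text{if }k=\infty.\end{cases}$$
In particular, if $\Delta>0$, then $0$ is the only fixed point of the SC system whenever
$$w>16R\,(k!/\Delta)^{1/k}\quad(k<\infty),\qquad\qquad w>16R\log_2(4/\Delta)\quad(k=\infty).$$

*Proof.* First let $k<\infty$, and write $a_N$ for the point given by Lemma 1. Telescoping gives $\sum_i[DG(x)]_i=G(a_N)$. Lemma 4 with $\vartheta\equiv1$ then gives
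$$\sum_i\langle[Dx]_i,u_i\rangle\le G(a_N)+\Gamma/2+o(1).\tag{4}$$

Next, put $\phi_i=F(y_i)$, which is non-negative and bounded. Summation by parts as in Lemma 5 gives
$$\sum_i\theta_i[\tilde D\phi]_i=F(g(a_N))-\sum_i[D\theta]_i\,\phi_i.$$
The number $[D\theta]_i$ equals $0$ or $1/N$, except at no more than $2k$ indices near the corners of the ramp. At those indices it is $O(1/N)$. Hence $\sum_i[D\theta]_i\phi_i\ge-o(1)$. Lemma 4 with $\tilde D$ and $\vartheta=\theta$ then gives
$$\sum_i\langle v_i,[\tilde Dy]_i\rangle\le F(g(a_N))+\Gamma/2+o(1).\tag{5}$$

Adding (4) and (5) and using Lemma 5, we obtain $U(a_N)\le\Gamma+o(1)$. By (A4), any limit point $a$ of $(a_N)$ has the required properties.

Now suppose the regularity is $(\infty,R)$. If $w\ge16R$, apply the first part with $k=\lfloor w/(16R)\rfloor$. The elementary bound $k!\le2(k/2)^k$ gives
$$\Gamma\le k!/k^k\le2^{1-k}\le4\cdot2^{-w/(16R)}.$$
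If $w<16R$, take any $a_N$ and note that $U(a_N)\le\langle a_N,g(a_N)\rangle\le1$ by (A3).

Finally, if the bound on $U(a)$ is smaller than $\Delta$, then $a=0$. ∎

### C. Maxwell Saturation and Threshold Convergence

The next result does not assume that $0$ is a fixed point. When $b$ is the largest minimizer of $U$, it gives the logarithmic width suggested in [6].

**Corollary 1.** Let $f,g:[0,1]\to[0,1]$ be non-decreasing, with $|f^{(j)}|,|g^{(j)}|\le j!\,R^j$ for all $j\ge1$. Let $b=f(g(b))$, and suppose that
$$\Delta_b=\inf\{U(a)-U(b):a=f(g(a)),\ a>b\}>0.$$
If $w>16R\log_2(4/\Delta_b)$, then every fixed point $x$ of the SC system satisfies $x_i\le b$ for all $i$.

*Proof.* The maps $f(g(b)+\cdot)-b$ on $[0,1-g(b)]$ and $g(b+\cdot)-g(b)$ on $[0,1-b]$ form an admissible system with regularity $(\infty,R)$. Its potential is $U(b+\cdot)-U(b)$, so its energy gap is $\Delta_b$.

Let $T'$ be its SC update. The sequence $x'=\max\{x-b,0\}$ satisfies $x'\le T'x'$. Iterating $T'$ gives a fixed point above $x'$, and this fixed point is $0$ by Theorem 1. ∎

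**Definition 5** (cf. [4]). A *scalar family* consists of $C^1$ maps $f(y;\varepsilon)$ and $g(x)$, with arguments and values in $[0,1]$, such that:

- $f$ is strictly increasing in each argument for $y,\varepsilon>0$;
- $g'>0$ on $(0,1)$;
- $f(0;\varepsilon)=f(y;0)=g(0)=0$.

Its *potential threshold* and *coupled threshold* are
$$\varepsilon^*=\sup\{\varepsilon:U(\cdot;\varepsilon)\ge0\text{, and }f(g(x);\varepsilon)<x\text{ for all small }x>0\},\tag{6}$$
$$\varepsilon_w=\sup\{\varepsilon:\text{for every }L,\ 0\text{ is the only fixed point of the SC system}\}.$$

**Corollary 2.** If $f$ is real-analytic on $[0,1]^2$ and $g$ is real-analytic on $[0,1]$, then $\varepsilon^*-\varepsilon_w\le Ce^{-cw}$ for some constants $C,c>0$.

*Proof.* Let $Z$ be the closure of $\{(a,\varepsilon):a>0,\ \varepsilon\le\varepsilon^*,\ a=f(g(a);\varepsilon)\}$. It is compact and semianalytic.

Take $(a,\varepsilon)\in Z$ with $\varepsilon<\varepsilon^*$, and choose $\varepsilon'>\varepsilon$ in the set in (6). Non-zero fixed points with parameter at most $\varepsilon'$ are bounded away from $0$, so $a>0$. Therefore $U(a;\varepsilon)>U(a;\varepsilon')\ge0$.

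We now use the Łojasiewicz inequality [14]. It states that if $\chi_1,\chi_2$ are analytic near a compact semianalytic set, and every zero of $\chi_1$ in the set is a zero of $\chi_2$, then $|\chi_1|\ge c_0|\chi_2|^p$ on the set for some $c_0,p>0$. With $\chi_1=U$ and $\chi_2=\varepsilon^*-\varepsilon$, this gives $\Delta(\varepsilon)\ge c_0(\varepsilon^*-\varepsilon)^p$ for $\varepsilon<\varepsilon^*$. One value of $R$ works for all $\varepsilon$, so Theorem 1 completes the proof. ∎

## III. Optimality of the Rates

In this section, we show that the rates in Theorem 1 are attained by small perturbations of LDPC recursions. The idea is to lower $f$ only between the values taken by a stalled fixed point. This raises the potential threshold, but the stalled fixed point hardly notices.

Fix edge-degree distributions $\lambda,\rho$ with the following properties:

- $\lambda(y)=\sum_{j\ge3}\lambda_jy^{j-1}$ has radius of convergence greater than $1$;
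- $\rho$ is a polynomial of degree $d$ with $\rho(0)=0$;
- the design rate $r=1-\int_0^1\rho\big/\int_0^1\lambda$ is positive.

Put $g(x)=1-\rho(1-x)$ and $\sigma=r/4$. Define
$$\mathcal F=\{\lambda h:\ h\in C^1[0,1],\ 1-\sigma\le h\le1,\ |h'|\le1\}.$$
Every $f\in\mathcal F$ is strictly increasing, because $y\lambda'(y)\ge2\lambda(y)$. Thus $(\varepsilon f,g)$ is a scalar family, and we denote its thresholds by $\varepsilon^*(f)$ and $\varepsilon_w(f)$.

Let $F=\int_0f$ and $V(x)=xg(x)-G(x)=\int_0^xzg'(z)\,dz$. Since $f(y)\le y^2$, the second condition in (6) always holds, and
$$\varepsilon^*(f)=\inf_{x>0}\frac{V(x)}{F(g(x))}\le\frac{1-r}{1-\sigma},\tag{7}$$
where the inequality comes from $x=1$.

Put $\xi=1/(5d)$. The bounds $f(y)\le y^2$ and $g(x)\le dx$ give
$$g(f(2\xi))<\xi,\qquad\qquad f(g(x))<x\quad\text{if }0<g(x)\le2\xi.\tag{8}$$
By the second inequality, the ratio in (7) is at least $1$ when $g(x)\le2\xi$. In particular, $\varepsilon^*(f)\ge\varepsilon^*(\lambda)>0$.

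We use two known results.

1. If $\varepsilon>\varepsilon^*(f)$, then $\min U<0$. By the converse theorem [6, Thm. 2], for each $w$ the SC system then has a non-zero fixed point once $L$ is large.
2. An entire function $q$ of exponential type at most $\Lambda$, with $|q|\le1$ on $\mathbb R$, satisfies $|q(z)|\le e^{\Lambda|\operatorname{Im}z|}$ on $\mathbb C$ and $|q^{(j)}|\le\Lambda^j$ on $\mathbb R$ [15].

**Lemma 6.** There are constants $\kappa\in(0,1)$ and $\mu>0$, depending only on $\lambda,\rho$, with the following property. For all $f\in\mathcal F$, $w\ge1$, and $\eta\in(0,\sigma]$, there is an entire function $q$ of exponential type at most $\mu w$, with $0\le q\le1$ on $\mathbb R$, such that $\tilde f=f\cdot(1-\eta q)$ satisfies
$$\varepsilon_w(\tilde f)\le(1-\kappa\eta/2)\,\varepsilon^*(\tilde f)$$
whenever $\tilde f\in\mathcal F$.

*Proof.* Put $\kappa=\xi\lambda(\xi)/16$, $\tau=\kappa/4$, and $\mu=32/(\pi\tau\xi)$. By (7), $\varepsilon^*(f)/(1-\kappa\eta)<1$.

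Let $\varepsilon=\varepsilon^*(f)/(1-\tau\eta)$. Choose $L$ so that the largest fixed point $x$ of the SC system $(\varepsilon f,g)$ is non-zero, and put $y=Ag(x)$.

The sequence $y$ is even and non-increasing in $|i|$. Indeed, $x$ is the limit of the iteration from the all-ones sequence. A moving average of a symmetric unimodal sequence $z$ is symmetric and unimodal, because its increments are $(z_{i+w}-z_i)/w$. The shifts of the center caused by $A$ and $A^\top$ cancel.

We also have $y_i\le g(f(\max_{|j-i|<w}y_j))$. By (8), every index with $y_i\ge\xi$ is at distance less than $w$ from an index with $y_j>2\xi$. Hence the set $E=\{y_i:i\in\mathbb Z\}$ has fewer than $w$ points in $[\xi,2\xi]$.

Let $s=\xi/(8w)$, and let $\Omega$ be the set of points of $[5\xi/4,7\xi/4]$ at distance at least $s$ from $E$. Its measure is at least $\xi/2-2sw=\xi/4$. Define $q$ by convolution with the Fejér kernel:
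$$q=\mathbf 1_\Omega*J,\qquad J(t)=\frac{1-\cos(\mu wt)}{\pi\mu wt^2}.$$
The kernel is non-negative, has integral $1$, and has Fourier transform supported in $[-\mu w,\mu w]$. So $q$ has the stated type and range. The mass of $J$ outside $[-s,s]$ is at most $4/(\pi\mu ws)=\tau$. Consequently,
$$q\le\tau\ \text{ on }E,\qquad\qquad\int_\xi^{2\xi}q\ge(1-\tau)\frac\xi4\ge\frac\xi8.\tag{9}$$

By the first inequality in (9), $\tilde\varepsilon\tilde f\ge\varepsilon f$ on $E$, where $\tilde\varepsilon=\varepsilon/(1-\tau\eta)$. So the SC update of $(\tilde\varepsilon\tilde f,g)$ does not decrease $x$, and that system has a non-zero fixed point. Thus
$$\varepsilon_w(\tilde f)\le\tilde\varepsilon\le\frac{\varepsilon^*(f)}{1-\kappa\eta/2}.$$

Let $\tilde F=\int_0\tilde f$. For $t\ge2\xi$, the second inequality in (9) gives
$$F(t)-\tilde F(t)\ge\eta f(\xi)\,\xi/8\ge\kappa\eta\ge\kappa\eta F(t).$$
The ratio in (7) for $\tilde f$ is at least $1$ when $g(x)\le2\xi$. It follows that
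$$\varepsilon^*(\tilde f)\ge\frac{\varepsilon^*(f)}{1-\kappa\eta}.$$
The lemma follows from $1-\kappa\eta\le(1-\kappa\eta/2)^2$. ∎

**Theorem 2.** Let $\lambda,\rho$ be as above.

**(a)** For every $\zeta>0$, there is $f=\lambda h\in\mathcal F$, with $h$ holomorphic and $|h-1|\le\zeta$ on the strip $|\operatorname{Im}z|<4$, such that
$$c_1e^{-C_1w}\le\varepsilon^*(f)-\varepsilon_w(f)\le C_2e^{-c_2w}\qquad\text{for all }w\ge1.$$
Here $c_1,C_1,c_2,C_2$ are positive constants.

**(b)** Let $k\ge1$. Every $f\in\mathcal F\cap C^k$ satisfies $\varepsilon^*(f)-\varepsilon_w(f)=O(w^{-k})$. Conversely, for every positive sequence $\omega_w\to0$, some $f\in\mathcal F\cap C^k$ satisfies
$$\varepsilon^*(f)-\varepsilon_w(f)\ge\omega_w\,w^{-k}\qquad\text{for infinitely many }w.$$

*Proof.* By (8), every non-zero fixed point $a$ has $g(a)>2\xi$. Since $U(\cdot;\varepsilon^*)\ge0$, we obtain
$$\Delta(\varepsilon)\ge(\varepsilon^*-\varepsilon)F(2\xi)\qquad\text{for }\varepsilon<\varepsilon^*.\tag{10}$$
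Both upper bounds now follow from Theorem 1.

For the lower bounds, take widths $w_1<w_2<\cdots$ and positive amplitudes $\eta_n$ such that
$$\sum_n\eta_n\le\sigma,\qquad\sum_n\eta_n\mu w_n\le1,\qquad\sum_{m>n}\eta_m\le\frac{\kappa\eta_n}8.\tag{11}$$
Put $f_0=\lambda$ and $f_n=f_{n-1}\cdot(1-\eta_nq_n)$, where Lemma 6 supplies $q_n$ for $(f_{n-1},w_n,\eta_n)$. The first two conditions in (11) keep every $f_n$ in $\mathcal F$ and give a limit $f\in\mathcal F$. The third gives
$$(1-\kappa\eta_n/8)f_n\le f\le f_n.$$
By monotonicity, $\varepsilon^*(f)\ge\varepsilon^*(f_n)$ and $\varepsilon_{w_n}(f)\le\varepsilon_{w_n}(f_n)/(1-\kappa\eta_n/8)$. Lemma 6 then yields
$$\frac{\varepsilon_{w_n}(f)}{\varepsilon^*(f)}\le\frac{1-\kappa\eta_n/2}{1-\kappa\eta_n/8}\le1-\frac{\kappa\eta_n}4.$$
Therefore
$$\varepsilon^*(f)-\varepsilon_{w_n}(f)\ge\tfrac14\kappa\,\varepsilon^*(\lambda)\,\eta_n.\tag{12}$$

For (a), take $w_n=n$ and $\eta_n=e^{-C_1n}$ with $C_1$ large. Then (11) holds. On the strip, $|\eta_nq_n|\le e^{-(C_1-4\mu)n}$. So for large $C_1$, the product $h=\prod_n(1-\eta_nq_n)$ is holomorphic there and within $\zeta$ of $1$.

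For (b), take $\eta_n=\sqrt{\omega_{w_n}}\,w_n^{-k}$. Choose the widths so sparse that (11) holds and $\sum_n\sqrt{\omega_{w_n}}<\infty$. Then $\sum_n\|\eta_nq_n\|_{C^k}<\infty$, so the product converges in $C^k$. For large $n$, the right side of (12) exceeds $\omega_{w_n}w_n^{-k}$. ∎

**Example 2.** Take $\lambda(y)=y^2/(2-y)$, $\rho(x)=x^5$, and $\zeta=1/4$ in part (a). Let $h_m$ be the Taylor coefficients of $h$. The coefficient of $y^{j+2}$ in $f$ is $2^{-j-1}\sum_{m\le j}2^mh_m$, and Cauchy's estimates put this sum in $[1/2,3/2]$. So $f/f(1)$ is a genuine degree distribution with a geometric tail. Its threshold gap on the BEC is $e^{-\Theta(w)}$.

**Remark 2.** The factor $R$ in the condition $w>16R\log_2(4/\Delta)$ is also necessary. Take $(\lambda,\rho)=(y^2,x^5)$ and $R\ge5$. Apply Lemma 6 once, to $f=\lambda$, with $\eta=ce^{-2\mu w/R}/w$ and $c$ a small absolute constant.

Then $|\eta q^{(j)}|\le c\,j!\,(R/2)^j$. Hence $\tilde f\in\mathcal F$, and $(\varepsilon\tilde f,g)$ has regularity $(\infty,R)$. At $\varepsilon=(1-\kappa\eta/4)\varepsilon^*(\tilde f)$, decoding fails for some $L$, although (10) shows that $\Delta$ is at least a constant times $\eta$. Thus, as $\Delta\to0$, the width condition is optimal up to an absolute constant factor.

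## IV. Applications

In this section, we apply Theorem 1 to the three scalar problems of [4] and to general BMS channels. Our notation for ensembles follows [16].

### A. Irregular LDPC Codes on the BEC

Here $f(y;\varepsilon)=\varepsilon\lambda(y)$ and $g(x)=1-\rho(1-x)$, with $\lambda(0)=0$. If $\lambda$ and $\rho$ have degree at most $d$, the system has regularity $(\infty,d)$. Corollary 2 applies to every such ensemble. Without degree-two bits, the constants are simple.

**Corollary 3.** If all bit degrees are at least $3$, then
$$\varepsilon^*-\varepsilon_w\le4d^3(d+1)\,2^{-w/(16d)}.$$

*Proof.* Let $a$ be a non-zero fixed point at $\varepsilon<\varepsilon^*$, and put $y=g(a)$. Then $y\le da$ and $a\le\lambda(y)\le y^2$. Hence $y\ge1/d$ and $a\ge1/d^2$. Since $U(a;\varepsilon^*)\ge0$,
$$U(a;\varepsilon)\ge(\varepsilon^*-\varepsilon)\int_0^y\lambda\ge(\varepsilon^*-\varepsilon)\frac{y\lambda(y)}{d+1}\ge\frac{\varepsilon^*-\varepsilon}{d^3(d+1)}.$$
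Now apply Theorem 1. ∎

**Remark 3.** For regular ensembles, $\varepsilon^*$ is the maximum-a-posteriori threshold [4]. At a fixed rate, this threshold approaches the Shannon limit exponentially fast in the degree [2]. So a threshold within $\delta$ of the Shannon limit is achieved with degrees $O(\log(1/\delta))$ and width $w=O(\log^2(1/\delta))$.

### B. Generalized LDPC Codes and Intersymbol-Interference Channels

The generalized LDPC recursion of [4] has
$$f(y;\varepsilon)=\varepsilon y,\qquad g(x)=\sum_{e=t}^{n-1}\binom{n-1}{e}x^e(1-x)^{n-1-e}.$$
These are polynomials, so Corollary 2 applies.

For intersymbol-interference channels with erasure noise, $f(y;\varepsilon)$ is $\lambda(y)$ times the detector transfer function $\psi(\cdot;\varepsilon)$ evaluated at a polynomial in $y$. Corollary 2 applies to each such scalar family for which $\psi$ is real-analytic on $[0,1]^2$.

### C. Irregular LDPC Codes on BMS Channels

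Let $\mathcal D$ be the set of symmetric log-likelihood-ratio distributions, ordered by degradation. Its least element is the perfect message $\delta_\infty$. Let $\circledast$ and $\boxtimes$ be the bit-node and check-node operations, and let $H$ be the entropy functional. Define
$$m_n(\mathsf x)=\int\big(1-\tanh^{2n}(t/2)\big)\,\mathsf x(dt),\qquad\gamma_n=\frac1{2n(2n-1)\ln2},$$
so that $\sum_{n\ge1}\gamma_n=1$. We use the following facts from [7, Sec. II].

- The order is preserved by $\circledast$, $\boxtimes$, and convex combinations, and each $m_n$ is non-decreasing.
- The functional $1-m_n$ is multiplicative under $\boxtimes$, and $H=\sum_n\gamma_nm_n$.
- The duality rule $H(\mathsf a\circledast\mathsf b)+H(\mathsf a\boxtimes\mathsf b)=H(\mathsf a)+H(\mathsf b)$ holds. Hence $H(\mathsf a\circledast\mathsf b)=\sum_n\gamma_nm_n(\mathsf a)m_n(\mathsf b)$.
- The set $\mathcal D$ is compact in the metric $\sum_n\gamma_n|m_n(\mathsf a)-m_n(\mathsf b)|$. In this metric, the order is closed and both operations are continuous.

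Let $\lambda(t)=\sum_{j\ge2}\lambda_jt^{j-1}$ and $\rho$ have degree at most $d$. Density evolution on the channel $\mathsf c$ is given by
$$f(\mathsf y)=\mathsf c\circledast\lambda^{\circledast}(\mathsf y),\qquad g(\mathsf x)=\rho^{\boxtimes}(\mathsf x).$$

**Lemma 7.** After translating $\delta_\infty$ to the origin, this system is admissible with regularity $(\infty,d)$.

*Proof.* Let $\mathcal B$ be the space of symmetric signed measures of total mass zero, normed by half the total variation. Take $\mathcal X=\mathcal Y=\mathcal D-\delta_\infty$, and define
$$\langle\beta,\beta'\rangle=\sum_n\gamma_nm_n(\beta)m_n(\beta').$$
Since $m_n(\delta_\infty)=0$, the translation does not change any $m_n$. The facts above give (A1) and (A4), with $F$ and $G$ as below.

We have $|m_n(\beta)|\le\|\beta\|$, and $m_n$ has total variation at most $1$ along a monotone sequence. This gives (A3).

For (A2), take
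$$G(\mathsf x)=\sum_n\gamma_n\int_0^{m_n(\mathsf x)}\big(1-\rho(1-t)\big)\,dt,\qquad F(\mathsf y)=\sum_j\frac{\lambda_j}{j}H(\mathsf c\circledast\mathsf y^{\circledast j}).$$
Their derivatives have the required form by the second and third facts.

Finally, total variation is submultiplicative under both operations. So the $j$-th derivative of an $n$-th power with $n\le d$, taken at a probability measure, has norm at most $2^{j-1}n^j\le j!\,d^j$. ∎

The resulting $U(\mathsf x;\mathsf c)$ is the potential of [7], up to a positive factor. Consider a family $\mathsf c_{\mathtt h}$ that is ordered by degradation, with $H(\mathsf c_{\mathtt h})=\mathtt h$. Let $\mathfrak B$ be the Bhattacharyya functional.

Following [7], the *potential threshold* $\mathtt h^*$ is the supremum of those $\mathtt h$ for which $U(\cdot;\mathsf c_{\mathtt h})$ has a positive infimum outside the basin of attraction of $\delta_\infty$. As in (6), we include stability in the definition, by also requiring $\mathfrak B(\mathsf c_{\mathtt h})\lambda_2\rho'(1)\le1$. The coupled threshold $\mathtt h_w$ is defined like $\varepsilon_w$.

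**Corollary 4.** On any BMS channel with $\Delta>0$, coupled density evolution converges to $\delta_\infty$ for every $L$ if $w>16d\log_2(4/\Delta)$. For every ordered family,
$$\mathtt h^*-\mathtt h_w\le3d^2\,2^{-w/(80d)}.$$

*Proof.* The first claim follows from Theorem 1 and Lemma 7.

For the second, let $\mathtt h<\mathtt h'$, where $\mathtt h'$ belongs to the set that defines $\mathtt h^*$. Write $\mathsf c,\mathsf c'$ for the two channels. Let $\mathsf x\ne\delta_\infty$ be a fixed point for $\mathsf c$, and put $\mathsf y=g(\mathsf x)$. The iterates of $\mathsf x$ under $\mathsf c'$ stay above $\mathsf x$, so $U(\mathsf x;\mathsf c')>0$.

We first bound $\mathfrak B(\mathsf x)$ from below. Recall that $\mathfrak B(\mathsf a)=\int(1-\tanh^2(t/2))^{1/2}\,\mathsf a(dt)$, and that $\mathfrak B$ is multiplicative under $\circledast$ and subadditive under $\boxtimes$. Hence
$$\mathfrak B(\mathsf x)=\mathfrak B(\mathsf c)\lambda(\mathfrak B(\mathsf y))\le\mathfrak B(\mathsf c)\lambda_2\rho'(1)\,\mathfrak B(\mathsf x)+d^2\,\mathfrak B(\mathsf x)^2.$$
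Using stability at $\mathtt h'$, we get
$$d^2\,\mathfrak B(\mathsf x)\ge1-\frac{\mathfrak B(\mathsf c)}{\mathfrak B(\mathsf c')}\ge\mathfrak B(\mathsf c')-\mathfrak B(\mathsf c).$$
Expanding the square root gives $\mathfrak B=\sum_nb_nm_n$, with $b_n=\binom{2n}{n}4^{-n}/(2n-1)\ge\gamma_n/2$. Therefore
$$\mathfrak B(\mathsf x)\ge\frac{\mathtt h'-\mathtt h}{2d^2}.$$

Next, Jensen's inequality gives $m_n\ge m_1\ge\mathfrak B^2$ on $\mathcal D$. It follows that
$$U(\mathsf x;\mathsf c)-U(\mathsf x;\mathsf c')=\sum_j\frac{\lambda_j}j\sum_n\gamma_n\big(m_n(\mathsf c')-m_n(\mathsf c)\big)\,m_n(\mathsf y^{\circledast j})\ge\frac{\mathtt h'-\mathtt h}{d+1}\sum_j\lambda_j\mathfrak B(\mathsf y)^{2j}.$$
The last sum is at least $\big(\mathfrak B(\mathsf y)\lambda(\mathfrak B(\mathsf y))\big)^2$. This is at least $\mathfrak B(\mathsf x)^4$, because $\mathfrak B(\mathsf x)\le\lambda(\mathfrak B(\mathsf y))\le\mathfrak B(\mathsf y)$.

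Letting $\mathtt h'\to\mathtt h^*$, we obtain
$$\Delta(\mathtt h)\ge\frac{(\mathtt h^*-\mathtt h)^5}{32d^9}.$$
This exceeds $4\cdot2^{-w/(16d)}$ whenever $\mathtt h^*-\mathtt h>3d^2\,2^{-w/(80d)}$. Theorem 1 completes the proof. ∎

## V. Conclusions

A coupling width of $16R\log_2(4/\Delta)$ is enough for threshold saturation in every analytic admissible system, and this is optimal up to an absolute constant factor. For $C^k$ maps, the optimal power of $1/\Delta$ is $1/k$. As a result, threshold saturation is exponentially fast for the analytic recursions of [4] and for LDPC ensembles on all BMS channels.

Our lower bounds hold for suitably chosen systems, including LDPC ensembles with geometric degree tails. We have not proved a lower bound for any given bounded-degree ensemble, such as the $(3,6)$ ensemble. Finding the exact exponent for such an ensemble remains open.

## References

[1] A. J. Felström and K. S. Zigangirov, "Time-varying periodic convolutional codes with low-density parity-check matrix," *IEEE Trans. Inf. Theory*, vol. 45, 1999.

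[2] S. Kudekar, T. Richardson, and R. Urbanke, "Threshold saturation via spatial coupling: Why convolutional LDPC ensembles perform so well over the BEC," *IEEE Trans. Inf. Theory*, vol. 57, 2011. arXiv:1001.1826.

[3] S. Kudekar, T. Richardson, and R. Urbanke, "Spatially coupled ensembles universally achieve capacity under belief propagation," *IEEE Trans. Inf. Theory*, vol. 59, 2013. arXiv:1201.2999.

[4] A. Yedla, Y.-Y. Jian, P. S. Nguyen, and H. D. Pfister, "A simple proof of threshold saturation for coupled scalar recursions," *Proc. Int. Symp. Turbo Codes and Iterative Information Processing*, 2012.

[5] A. Yedla, Y.-Y. Jian, P. S. Nguyen, and H. D. Pfister, "A simple proof of threshold saturation for coupled vector recursions," *Proc. IEEE Inf. Theory Workshop*, 2012. arXiv:1208.4080.

[6] A. Yedla, Y.-Y. Jian, P. S. Nguyen, and H. D. Pfister, "A simple proof of Maxwell saturation for coupled scalar recursions," *IEEE Trans. Inf. Theory*, vol. 60, 2014. arXiv:1309.7910.

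[7] S. Kumar, A. J. Young, N. Macris, and H. D. Pfister, "Threshold saturation for spatially-coupled LDPC and LDGM codes on BMS channels," *IEEE Trans. Inf. Theory*, vol. 60, 2014. arXiv:1309.7543.

[8] S. Kudekar, T. Richardson, and R. Urbanke, "Wave-like solutions of general one-dimensional spatially coupled systems," *IEEE Trans. Inf. Theory*, vol. 61, 2015. arXiv:1208.5273.

[9] K. Kasai, "Threshold saturation from a bounded region in multidimensional spatially coupled codes over the BEC," arXiv:2609.24568.

[10] K. Kasai, "Spatially coupled MacKay-Neal codes achieve capacity on BMS channels at fixed degrees," arXiv:2609.15526.

[11] J. Lyu and G. He, "SC-LDPC codes over $\mathbb F_q$: Minimum distance, decoding analysis and threshold saturation," arXiv:2512.24232.

[12] S. H. Hassani, N. Macris, and R. Urbanke, "Chains of mean field models," *J. Stat. Mech.*, 2012. arXiv:1105.0807.

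[13] A. I. Neishtadt, "The separation of motions in systems with rapidly rotating phase," *J. Appl. Math. Mech.*, vol. 48, 1984.

[14] E. Bierstone and P. D. Milman, "Semianalytic and subanalytic sets," *Publ. Math. IHÉS*, vol. 67, 1988.

[15] R. P. Boas, *Entire Functions*. Academic Press, 1954.

[16] T. Richardson and R. Urbanke, *Modern Coding Theory*. Cambridge University Press, 2008.
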